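\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{xspace}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\OMv}{\textsc{OMv}\xspace}
\newcommand{\E}{\mathbb{E}}

\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Approximate Hamming distance in polylogarithmic time\\ and a dichotomy for dynamic data structures on strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern of length $m$ and a text of length $n$ undergo substitutions, and a query asks for a sum of symbol-by-symbol scores at one alignment. Clifford, Gr{\o}nlund, Larsen and Starikovskaya showed that several such problems need $m^{1/2-o(1)}$ time per operation under the online matrix-vector multiplication conjecture. They asked whether the same is true of approximate Hamming distance, for which they gave an $\tO(\eps^{-2}\sqrt{m})$ bound. We show that it is not. The Hamming distance between any two substrings of a dynamic string can be $(1\pm\eps)$-approximated with $\tO(1)$ update time and $\tO(\eps^{-2})$ query time. The bounds are worst-case, allow polynomial-size alphabets and hold against an adaptive adversary. This lets us extend their lower bound to a complete classification. For every fixed score function, the exact, modular and approximate problems each either take polylogarithmic time or, under the same conjecture, have complexity $\min(m,\sqrt{n})^{1\pm o(1)}$. A test on the $2\times2$ submatrices of the score table decides which, and in the hard case we determine the whole trade-off between update and query time.
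\end{abstract}

\section{Introduction}

Whether two substrings of a changing string are equal can be decided in logarithmic time. Counting the positions at which they differ appears to be far harder. Clifford, Gr{\o}nlund, Larsen and Starikovskaya~\cite{CGLS} made this precise using the online Boolean matrix-vector multiplication (\OMv) conjecture, which we recall as Conjecture~\ref{conj:omv}. Their main theorem~\cite[Theorem~4]{CGLS} rules out $O(m^{1/2-\delta})$ time per operation for six instances of the following problem.

\begin{problem}\label{prob}
Let $A$ and $B$ be alphabets and let $g\colon A\times B\to\mathbb{Z}_{\ge0}$ be a score function. Maintain a pattern $P\in A^m$ and a text $T\in B^n$ under substitutions of single symbols. A query $i$, where $0\le i\le n-m$, asks about
\[
f(i)=\sum_{j=0}^{m-1} g(P[j],T[i+j]).
\]
In the \emph{exact} mode it returns $f(i)$. In the \emph{modular} mode it returns $f(i)\bmod c$ for a fixed $c\ge2$. In the \emph{approximate} mode it returns a number between $(1-\eps)f(i)$ and $(1+\eps)f(i)$.
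\end{problem}

The six instances are matching with wildcards, inner product (exact, modulo $2$ and approximate) and Hamming distance (exact, and modulo $2$ over three symbols). Approximate Hamming distance is absent from the list. When only one of the two strings may change, it can be maintained in polylogarithmic time for constant $\eps$~\cite[Theorem~3 and Corollary~2]{CGLS}. When both may change, the bound obtained was $\tO(\eps^{-2}\sqrt m)$ for $n\le2m$~\cite[Corollary~1]{CGLS}, and the existence of a matching conditional lower bound was posed as an open question.

We answer this question with an exponentially faster data structure. Theorem~\ref{thm:approx} supports updates in $\tO(1)$ time and approximates the Hamming distance between any two substrings in $\tO(\eps^{-2})$ time, after near-linear preprocessing. The accuracy $\eps$ can be chosen separately for each query. The alphabet may have polynomial size, and each operation may depend on the earlier answers. The same structure samples a uniformly random mismatch in $\tO(1)$ time (Theorem~\ref{thm:sample}).

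This algorithm turns out to be all that is needed to find the exact reach of the lower bound. In Theorem~\ref{thm:main} we replace the list of six problems by a dichotomy that covers every score function on fixed alphabets, in all three modes. It is stated in terms of the following notion.

\begin{definition}\label{def:witness}
For $a_0,a_1\in A$ and $b_0,b_1\in B$, write $g_{xy}=g(a_x,b_y)$ and $\Delta=g_{11}-g_{10}-g_{01}+g_{00}$. The four symbols are a \emph{witness} for the exact mode if $\Delta\ne0$, for the modular mode if $\Delta\not\equiv0\pmod c$, and for the approximate mode if $g_{00}=g_{01}=g_{10}=0<g_{11}$.
\end{definition}

A problem with no witness takes polylogarithmic time. For a problem with a witness, the \OMv conjecture implies that the query time is $m^{1-o(1)}$ or the product of update and query time is at least $n^{1-o(1)}$. This holds for all polynomially related $n\ge 2m$, and every point of the trade-off is attained. The case $n=2m$ with equal update and query times gives the lower bounds of~\cite[Theorem~4]{CGLS}. As examples, over a fixed integer alphabet the sums of $|a-b|$ and of $(a-b)^2$ are easy to approximate, whereas the number of positions with $a>b$ is hard to approximate within any factor. Table~\ref{tab} collects the bounds.

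The main new ideas are in Section~\ref{sec:approx}. The remaining parts of the classification adapt the rebuilding scheme and the reduction of~\cite{CGLS}. One gap is left in our bounds. We show that with polylogarithmic updates the query time for approximate Hamming distance must be $\eps^{-1+o(1)}$ under the conjecture (Corollary~\ref{cor:eps}), but we do not know whether the true exponent of $1/\eps$ is $1$, $2$ or in between.

We work on a word RAM with $\Theta(\log n)$-bit words, and $\tO$ hides factors polylogarithmic in $n$. Positions are numbered from $0$, and $S[a,b)$ denotes $S[a]\cdots S[b-1]$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Update & Query & Cond.\ lower bound\\
\hline
Approx.\ Hamming, $n\le 2m$~\cite{CGLS} & $\tO(\eps^{-2}\sqrt m)$ & $\tO(\eps^{-2}\sqrt m)$ & open\\
Approx.\ Hamming, any $n$ & $\tO(1)$ & $\tO(\eps^{-2})$ & $t_ut_q\ge\eps^{-1+o(1)}$\\
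\hline
No witness, exact or modular & $O(\log n)$ & $O(\log n)$ & ---\\
No witness, approximate & $\tO(1)$ & $\tO(\eps^{-2})$ & ---\\
\hline
Witness, any mode & $\tO(n/K)$ & $\tO(K)$ & $t_ut_q\ge n^{1-o(1)}$ if $t_q\le m^{1-\Omega(1)}$\\
Witness, text updates only & $\tO(m/K)$ & $\tO(K)$ & $t_ut_q\ge m^{1-o(1)}$\\
\hline
\end{tabular}
\caption{Update time $t_u$ and query time $t_q$. The first two rows allow polynomial-size alphabets, and the lower bound in the second is for $\eps=m^{-\kappa}$ with $0<\kappa\le1$. The other rows are for a fixed score function. The parameter $K\in[1,m]$ can be chosen freely.}\label{tab}
\end{table}

\section{Related work}

The closest later work is by Clifford, Gawrychowski, Kociumaka, Martin and Uzna\'nski~\cite{CGKMU}, who report the distance exactly whenever it is at most a threshold $k$. For $n\le2m$ they achieve $\tO(k)$ time per operation, and $\tO(m^{2/3})$ with no threshold over large alphabets. They also give an asymmetric \OMv lower bound for that problem on long texts. Their lower bound for $n\le2m$ rests on the 3SUM conjecture, which Alman and Vassilevska Williams have since refuted by an algorithm that does not affect \OMv~\cite{AV}. Ko~\cite{Ko} has strengthened the unconditional cell-probe bounds for exact Hamming distance queries, which remain polylogarithmic. We do not improve the bounds for exact distances over large alphabets. For approximate distances with both strings changing, we know of no published improvement to the $\sqrt m$ dependence in~\cite{CGLS}.

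Approximating Hamming distances under shifts has been studied offline~\cite{CGKKP}, in streams~\cite{CGKKP,Uzn} and by sketches of cyclic strings~\cite{GKKPU}. The space bounds in these streaming and sketching results are polynomial in the string length. Boneh, Fried, Golan and Kraus~\cite{BFGK} consider exact queries on substrings of static strings. Clifford, Jalsenius, Porat and Sach~\cite{CJPS} proved a dichotomy for the space needed in online pattern matching. Our witness for the approximate mode is the analogue of their wildcard-like condition.

Our data structure is assembled from known tools. Grouping positions modulo a random prime of size about $k$ separates most of $k$ mismatches~\cite{CFPSS,CGKKP}. We estimate norms with the random signs of Alon, Matias and Szegedy~\cite{AMS}, and we compute sketches for all shifts by one FFT, as did Indyk, Koudas and Muthukrishnan~\cite{IKM}. Sketches of dyadic blocks are used in~\cite{CGLS}, and rebuilding once every $k$ updates for threshold $k$ is used in~\cite{CGKMU}. In~\cite{Uzn} a coarse estimate decides when a small-distance algorithm can be trusted. The passage between approximate counting and uniform sampling is due to Jerrum, Valiant and Vazirani~\cite{JVV}. What is new is to fold the blocks so that rebuilding at scale $k$ costs $\tO(k)$, however long the block is, and then to let each scale certify the next.

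\section{Upper bounds for exact and modular queries}\label{sec:exact}

In this section the alphabets and $g$ are fixed. We begin with the standard de-amortised rebuilding scheme, as in the proof of~\cite[Theorem~1]{CGLS}, in a form that we will use twice.

\begin{lemma}\label{lem:lag}
Let $x$ be an array in which each update changes $O(1)$ entries, and let $\Phi(x)$ be a table computable from $x$ in time $\tau$. For any integer $K\ge1$, after initialisation, we can keep available a table $\Phi(x')$ at a worst-case cost of $O(1+\tau/K)$ per update. Here $x'$ is the array as it was fewer than $2K$ updates ago, and the number of omitted updates depends only on $K$ and on the number of updates so far.
\end{lemma}
\begin{proof}
Group the updates into consecutive batches of $K$ and keep a private copy of the array. While batch $h+1$ arrives, apply batch $h$ to the private copy and compute $\Phi$ of the result in separate memory. This is $O(K+\tau)$ work, which we spread evenly over the $K$ updates. Switch to the new table when batch $h+1$ ends. It omits $K$ updates at that moment and is replaced $K$ updates later.
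\end{proof}

\begin{theorem}\label{thm:exact}
For every integer $1\le K\le n$, exact queries can be supported deterministically in $\tO(K)$ time with $\tO(n/K)$ update time, both in the worst case, after $\tO(n)$ preprocessing. If only the text is updated and $K\le m$, the update time is $\tO(m/K)$.
\end{theorem}
\begin{proof}
We have $f(i)=\sum_{a\in A}\sum_{j:P[j]=a}g(a,T[i+j])$, so $|A|$ convolutions give all values of $f$ in $\tO(n)$ time. Apply Lemma~\ref{lem:lag} to this table. Keep a log of the omitted updates together with the symbols they overwrote. For a query $i$, sort the log to find the fewer than $2K$ offsets $j$ at which $P[j]$ or $T[i+j]$ was updated, and the old symbols there. Correct the stored value by subtracting the old score and adding the current score at each such offset.

If the pattern is fixed, cover the text by blocks of length at most $2m$ that start at the multiples of $m$, and run one instance per block. Each query lies within one block and each update affects at most two.
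\end{proof}

A query can also be answered directly in $O(m)$ time. Taking the better of this and $K=\lceil\sqrt n\rceil$ gives $\tO(\min(m,\sqrt n))$ time per operation in every mode.

\begin{lemma}\label{lem:additive}
If $g$ has no witness for the exact mode, or none for the modular mode, then that mode can be supported in $O(\log n)$ update and query time.
\end{lemma}
\begin{proof}
Fix $a_0$ and $b_0$. Since there is no witness, $g(a,b)=g(a,b_0)+g(a_0,b)-g(a_0,b_0)$ for all $a$ and $b$, over the integers or modulo $c$ respectively. Thus $f(i)$ is a sum over the pattern plus a range sum over the text, minus a constant. We maintain the first in a counter and the second in a balanced tree of partial sums.
\end{proof}

\section{Upper bounds for dynamic approximate Hamming distance}\label{sec:approx}

We now maintain a single string $S$ of length $N$ over the alphabet $\{0,\dots,\sigma-1\}$, where $\sigma\le N^{O(1)}$. By padding we assume that $N=2^L$ with $L\ge1$. A query is a triple $(a,b,\ell)$ describing the substrings $X=S[a,a+\ell)$ and $Y=S[b,b+\ell)$. A \emph{mismatch} is an offset $j\in[0,\ell)$ with $X[j]\ne Y[j]$, and $d$ denotes the number of mismatches. Problem~\ref{prob} is the case in which $S$ is the concatenation of $P$ and $T$. In this section $\tO$ hides powers of $L$, and we fix
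\[
\eta=\frac1{8L}.
\]

A linear sketch of a substring depends on where the substring starts, so one substitution changes the sketches for all starting positions. Suppose, however, that we know $d\le k$ and want an additive error that is a small fraction of $k$. Then positions may be reduced modulo a prime $p=\tO(k)$, which leaves only $p$ distinct shifts, and one FFT of length $p$ handles them all. We may also ignore the last $k/L^{O(1)}$ updates, and these are enough to pay for the FFT. We carry this out in Lemma~\ref{lem:scale}. We then remove the assumption $d\le k$, and finally use sampling to reach any accuracy and to handle adaptive operations.

\begin{lemma}\label{lem:scale}
For every $1\le k\le N$ there is a randomised data structure with $\tO(N)$ preprocessing time and space and $\tO(1)$ worst-case update and query time, with the following guarantee. After any fixed sequence of updates, for any fixed query with $d\le k$, it returns $\hat d$ such that $|\hat d-d|\le\eta k/6$ with probability at least $4/5$.
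\end{lemma}
\begin{proof}
Let $K=\lfloor\eta k/(200L)\rfloor$ and let $\lambda$ be the largest power of two not exceeding $\max(K,1)$. Let $\mathcal P$ consist of the first $Q$ primes, where $Q$ is the least power of two with $Q\ge900k\log_2(\sigma N)/\eta$. Choose $p\in\mathcal P$ uniformly at random. Every prime in $\mathcal P$ is $\tO(k)$, and $k=\tO(\lambda)$, so $p=\tO(\lambda)$. Choose also $R=\lceil32000/\eta^2\rceil$ independent uniform vectors $r_1,\dots,r_R\in\{-1,1\}^{\mathbb Z_p}$.

\emph{The tables.} A \emph{block} is an interval $[x2^h,(x+1)2^h)\subseteq[0,N)$ with $2^h\ge\lambda$. For each block $I$ we define counters and tables, indexed by $\mathbb Z_p$, by
\[
C_I[z]=\bigl|\{t\in I:\sigma t+S[t]\equiv z \pmod p\}\bigr|,
\qquad
\Phi_{I,\rho}[y]=\sum_{z\in\mathbb Z_p}C_I[z]\,r_\rho[z+y]\quad(1\le\rho\le R).
\]
Each table is a cyclic correlation of two integer vectors of length $p$. All $R$ tables of a block can therefore be computed exactly from its counters in $\tO(p)$ time, without reading $S$. There are fewer than $2N/\lambda$ blocks and each position lies in at most $L+1$ of them, so the preprocessing time and space are $\tO(N)$.

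A substitution changes at most two counters in each block that contains it. If $K=0$, then $p=\tO(1)$ and we recompute the tables of these blocks at once. Otherwise we run Lemma~\ref{lem:lag} separately for each block, counting only the updates inside that block. The cost per block is $\tO(1+p/K)=\tO(1)$. In both cases the available tables of $I$ describe an earlier content of $I$, which differs from the present one in at most $2K$ positions. This earlier content is determined by the update sequence and does not depend on $p$ or on the signs.

\emph{The query.} Take the union of the blocks of length $\lambda$ contained in $[a,a+\ell)$. It leaves out at most $2(\lambda-1)\le2K$ positions, and it can be partitioned into a family $\mathcal I_a$ of at most $2L$ blocks. Define $\mathcal I_b$ in the same way. Using the available tables, compute
\[
Z_\rho=\sum_{I\in\mathcal I_a}\Phi_{I,\rho}[-\sigma a]-\sum_{I\in\mathcal I_b}\Phi_{I,\rho}[-\sigma b],
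\qquad
\hat d=\frac1{2R}\sum_{\rho=1}^RZ_\rho^2 .
\]
This takes $\tO(1)$ time.

\emph{The error from old tables.} Let $X'$ be the string of length $\ell$ that has the earlier contents of the blocks of $\mathcal I_a$ in their places and blanks at the positions left out. Define $Y'$ likewise. Each of $X'$ and $Y'$ differs from the true substring in at most $2L\cdot2K+2K\le6LK$ positions. For a string $W$ of length $\ell$, let $e(W)\in\{0,1\}^{\sigma\ell}$ have a one at $\sigma j+W[j]$ for every non-blank position $j$, and zeros elsewhere. Put $D=e(X')-e(Y')$, whose entries lie in $\{-1,0,1\}$, and let $s$ be the size of its support. The support of $e(X)-e(Y)$ has size $2d$, and altering one position of a string changes at most two coordinates. Hence
\begin{equation}\label{eq:stale}
|s-2d|\le24LK\le0.12\,\eta k,
\end{equation}
and in particular $s\le3k$. The vector $D$ does not depend on the random choices.

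\emph{The error from folding.} In $\Phi_{I,\rho}[-\sigma a]$, the position $t=a+j$ contributes the sign $r_\rho[(\sigma j+X'[j])\bmod p]$. It follows that
\[
Z_\rho=\sum_{z\in\mathbb Z_p}F[z]\,r_\rho[z],\qquad\text{where}\quad F[z]=\sum_{x\equiv z\ (\mathrm{mod}\ p)}D[x].
\]
Expanding the squares shows that $\bigl|\|F\|_2^2-s\bigr|$ is at most the number of ordered pairs $x\ne x'$ in the support of $D$ with $p\mid x-x'$. Each difference has at most $\log_2(\sigma N)$ prime divisors. The expected number of such pairs is therefore at most $9k^2\log_2(\sigma N)/Q\le\eta k/100$. By Markov's inequality, with probability at least $9/10$,
\begin{equation}\label{eq:fold}
\bigl|\|F\|_2^2-s\bigr|\le0.1\,\eta k .
\end{equation}

\emph{The error from the signs.} Fix a prime for which~\eqref{eq:fold} holds, so that $\|F\|_2^2\le4k$. Then $\E[Z_\rho^2]=\|F\|_2^2$ and $\mathrm{Var}(Z_\rho^2)=2\sum_{z\ne z'}F[z]^2F[z']^2\le32k^2$. By Chebyshev's inequality,
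\begin{equation}\label{eq:signs}
\bigl|2\hat d-\|F\|_2^2\bigr|\le0.1\,\eta k
\end{equation}
fails with probability at most $3200/(R\eta^2)\le1/10$. Adding \eqref{eq:stale}, \eqref{eq:fold} and~\eqref{eq:signs} gives $|\hat d-d|\le0.16\,\eta k<\eta k/6$ with probability at least $4/5$.
\end{proof}

When $d>k$ the folded mismatches may cancel, and Lemma~\ref{lem:scale} promises nothing. We avoid this case by visiting the scales from the largest to the smallest.

\begin{lemma}\label{lem:coarse}
For every constant $\beta$ there is a randomised data structure with $\tO(N)$ preprocessing time and space and $\tO(1)$ worst-case update and query time, with the following guarantee. After any fixed sequence of updates, for any fixed query, it returns $\tilde d$ such that $|\tilde d-d|\le\eta d$ with probability at least $1-N^{-\beta}$. Queries use no new randomness and do not change its state.
\end{lemma}
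\begin{proof}
For each $k\in\{N,N/2,\dots,1\}$ keep $O(L)$ independent copies of the structure of Lemma~\ref{lem:scale}, and let $\hat d_k$ be the median of their answers. By Chernoff's bound and a union bound, with probability at least $1-N^{-\beta}$ we have $|\hat d_k-d|\le\eta k/6$ for all of these $k$ with $k\ge d$. Assume that this holds.

Go through the scales in decreasing order and return the first $\hat d_k$ that is at least $k/3$. Return $0$ if there is none. We claim that $d\le k$ at every scale visited. This is clear for $k=N$. If we pass over scale $k$, then $d<k/3+\eta k/6\le k/2$, which proves the claim. If we stop at scale $k$, then $d\ge k/3-\eta k/6\ge k/6$, so the error is at most $\eta k/6\le\eta d$. If we pass over scale $1$, then $d<1/2$ and the answer $0$ is exact.
\end{proof}

We next turn these estimates into samples. The distribution of a uniform sample depends only on the string, so samples reveal almost nothing about the primes and signs. An \emph{ideal sampler} answers a query with a fresh uniformly random mismatch, or with $\bot$ if there is none. An \emph{adaptive adversary} chooses each operation after seeing all previous answers.

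\begin{theorem}\label{thm:sample}
For every constant $\beta>0$ there is a data structure with $\tO(N)$ preprocessing time and space that supports substitutions and sampling queries in $\tO(1)$ worst-case time. For any adaptive adversary making at most $N^\beta$ operations, the sequence of operations and answers is within total variation distance $N^{-\beta}$ of the sequence produced with an ideal sampler.
\end{theorem}
\begin{proof}
Maintain the structure of Lemma~\ref{lem:coarse} with failure probability $N^{-2\beta-4}$. Call its state \emph{good} if it meets its error bound on every one of the at most $N^3$ possible queries. We first analyse a sampling query in a good state. For an interval $J\subseteq[0,\ell)$, let $d(J)$ be the number of mismatches in $J$ and let $\tilde d(J)$ be its estimate. Write $\tilde d=\tilde d([0,\ell))$. If $\tilde d=0$, then $d=0$ and we return $\bot$.

Otherwise we perform the following trial, starting from $J=[0,\ell)$. While $|J|>1$, split $J$ into halves $J'$ and $J''$ and move to one of them, with probabilities proportional to $\tilde d(J')$ and $\tilde d(J'')$. After at most $L$ steps we reach a single offset $j$. It is a mismatch, because an interval without mismatches has estimate $0$. Let $\pi(j)$ be the product of the probabilities of the steps taken. Accept $j$ with probability $1/(2\tilde d\,\pi(j))$.

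A step from $J$ to $J'$ has probability at least $\frac{1-\eta}{1+\eta}\cdot\frac{d(J')}{d(J)}\ge(1-2\eta)\frac{d(J')}{d(J)}$. So for every mismatch $j$,
\[
\pi(j)\ge\frac{(1-2\eta)^L}{d}\ge\frac{1-2\eta L}{d}=\frac3{4d}.
\]
As $\tilde d\ge7d/8$, we get $2\tilde d\,\pi(j)>1$, and the acceptance probability is well defined. A trial outputs each mismatch with probability exactly $1/(2\tilde d)$, and it succeeds with probability $d/(2\tilde d)\ge4/9$. We run $O(L)$ trials and return the first accepted offset, or $\bot$ if all fail. All probabilities are rationals with $O(L^2)$ bits, and we simulate each coin with $O(L)$ random bits. With suitable constants the answer is within total variation distance $N^{-2\beta-1}$ of an ideal one, and it takes $\tO(1)$ time. In a state that is not good, we return $\bot$ if some step is undefined.

Now consider an ideal experiment, in which the adversary is answered by an ideal sampler while the structure receives the updates but is never consulted. Here the operations are independent of the structure's random choices. By Lemma~\ref{lem:coarse}, the state is good at every query except with probability $N^\beta\cdot N^3\cdot N^{-2\beta-4}=N^{-\beta-1}$. Couple the real experiment with the ideal one, giving both the same primes and signs. As long as they have agreed and the state is good, their next answers can be coupled to differ with probability at most $N^{-2\beta-1}$. The two experiments therefore diverge with probability at most $2N^{-\beta-1}\le N^{-\beta}$.
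\end{proof}

\begin{theorem}\label{thm:approx}
For every constant $\beta>0$, a string of length $N$ over a polynomial-size alphabet can be preprocessed in $\tO(N)$ time and space so that
\begin{enumerate}[(a)]
\item a substitution takes $\tO(1)$ worst-case time, and
\item given two substrings of equal length and $0<\eps\le1/2$, a $(1\pm\eps)$-approximation of their Hamming distance is returned in $\tO(\eps^{-2})$ worst-case time.
\end{enumerate}
Against an adaptive adversary making at most $N^\beta$ operations, all answers are correct with probability at least $1-N^{-\beta}$.
\end{theorem}
\begin{proof}
If $\eps<1/N$ we compare the substrings directly. Otherwise we compute the answer from samples alone. The total number of samples will be polynomial in $N$. By Theorem~\ref{thm:sample}, applied with a larger constant, it is thus enough to analyse the procedure with an ideal sampler.

If a first sample is $\bot$, return $0$. Otherwise let $J_0=[0,\ell)$. While $|J_h|>1$, draw $M=\Theta(\eps^{-2}L^3)$ mismatches from $J_h$. Let $J_{h+1}$ be a half of $J_h$ that receives at least $M/2$ of them, and let $\hat q_h\ge1/2$ be the fraction it receives. Return $\prod_h1/\hat q_h$.

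There are at most $L$ rounds, so the time is $\tO(\eps^{-2})$. The last interval consists of a single mismatch, and therefore $d=\prod_h1/q_h$, where $q_h=d(J_{h+1})/d(J_h)$. By Hoeffding's inequality, the fractions received by both halves of $J_h$ are within $\eps/(16L)$ of their expectations, except with probability $2\exp(-M\eps^2/(128L^2))$. The constant in $M$ makes this small enough for a union bound over all rounds of all queries. Then $|q_h/\hat q_h-1|\le\eps/(8L)$ for every $h$. The ratio of the answer to $d$ is $\prod_hq_h/\hat q_h$, which lies between $1-\eps/8$ and $e^{\eps/8}\le1+\eps/4$.
\end{proof}

\begin{corollary}\label{cor:easy}
If a fixed score function $g$ has no witness for the approximate mode, then that mode can be supported with the bounds and guarantees of Theorem~\ref{thm:approx}.
\end{corollary}
\begin{proof}
Form the bipartite graph on the disjoint union of $A$ and $B$ in which $a$ is joined to $b$ when $g(a,b)=0$. The absence of a witness means that whenever $a_1,b_0,a_0,b_1$ is a path, $a_1$ is joined to $b_1$. So no shortest path has three or more edges, and any $a\in A$ and $b\in B$ in the same component are adjacent. Label each symbol by its component. Then $g(a,b)=0$ exactly when the labels of $a$ and $b$ agree.

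Let $S$ consist of the labels of $P$ followed by those of $T$, and store $P$ and $T$ as well. For a query $i$, let $d$ be the Hamming distance between the two label strings at this alignment. If $d=0$, then $f(i)=0$. Otherwise $f(i)=d\mu$, where $\mu$ is the mean of $g(P[j],T[i+j])$ over the mismatches $j$. These scores lie between $1$ and the constant $\max g$. By Hoeffding's inequality, $O(\eps^{-2}L)$ samples estimate $\mu$ within a factor $1\pm\eps/4$ with high probability. Multiply this by a $(1\pm\eps/4)$-approximation of $d$. Both estimates use only samples, so the analysis of Theorem~\ref{thm:approx} applies. As there, we compute $f(i)$ directly if $\eps<1/N$.
\end{proof}

\section{Lower bounds}

It remains to show that every witness makes the problem hard. Our lower bounds allow polynomial preprocessing time, amortisation and randomisation. They require only that, on every fixed sequence of polynomially many operations, each query is answered correctly with probability at least $2/3$.

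\subsection{Reduction from inner product}

For binary strings $P$ and $T$, let $\mathrm{ip}(i)=\sum_jP[j]\,T[i+j]$. Given a witness with value $\Delta$, a \emph{test} at $i$ asks whether $\Delta\cdot\mathrm{ip}(i)$ is non-zero. In the modular mode it asks whether this number is non-zero modulo $c$.

\begin{lemma}\label{lem:test}
Suppose that $g$ has a witness for some mode. A data structure for that mode supports updates and tests on binary strings, using one of its own operations and $O(\log n)$ further time for each.
\end{lemma}
\begin{proof}
Encode a bit $x$ of the pattern by $a_x$ and a bit $y$ of the text by $b_y$. Since
\[
g(a_x,b_y)=g_{00}+(g_{10}-g_{00})x+(g_{01}-g_{00})y+\Delta xy,
\]
the value $f(i)-\Delta\cdot\mathrm{ip}(i)$ is determined by the numbers of ones in $P$ and in $T[i,i+m)$. We maintain these with a counter and a tree of partial sums, which settles the exact and modular modes. In the approximate mode $f(i)=\Delta\cdot\mathrm{ip}(i)$, and a multiplicative approximation is zero exactly when $f(i)$ is.
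\end{proof}

\subsection{Conditional lower bounds}

In the \OMv problem an $r\times r$ Boolean matrix is given, and then $r$ Boolean vectors arrive in turn. The Boolean product of the matrix with each vector must be output before the next vector arrives.

\begin{conjecture}[Henzinger, Krinninger, Nanongkai and Saranurak~\cite{HKNS}]\label{conj:omv}
For no constant $\delta>0$ can \OMv be solved in total time $O(r^{3-\delta})$ with error probability at most $1/3$.
\end{conjecture}

The proof below lays out a matrix and masks a vector as in~\cite[Theorem~4]{CGLS}. It obtains the trade-off by cutting the matrix into small rectangular tiles, as in~\cite{HKNS}.

\begin{theorem}\label{thm:main}
Fix finite alphabets, a score function $g$, and one of the three modes, with $c$ or $0<\eps\le1/2$ constant. Fix $\nu\ge1$ and let $n=2\lceil m^\nu\rceil$.
\begin{enumerate}[(a)]
\item If $g$ has no witness for the mode, then Problem~\ref{prob} can be solved with $\tO(n)$ preprocessing time and $\tO(1)$ worst-case update and query time.
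\item Suppose that $g$ has a witness, and let $u,q\ge0$ be constants. Under the \OMv conjecture, update time $O(m^u)$ together with query time $O(m^q)$ is impossible if $q<1$ and $u+q<\nu$, even when only the pattern is updated. When only the text is updated, it is impossible if $u+q<1$. In the approximate mode these bounds hold for any structure that distinguishes $f(i)=0$ from $f(i)>0$.
\item Every pair $(u,q)$ not excluded in (b) is attained deterministically up to polylogarithmic factors: with updates to both strings if $q\ge1$ or $u+q\ge\nu$, and with updates to the text if $u+q\ge1$.
\end{enumerate}
In particular, under the conjecture, the best possible maximum of update and query time for a problem with a witness is $\min(m,\sqrt n)^{1\pm o(1)}$.
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:additive} and Corollary~\ref{cor:easy}. Part (c) follows by direct evaluation if $q\ge1$, and from Theorem~\ref{thm:exact} with $K=\lceil m^q\rceil$ otherwise.

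For (b), suppose first that a structure for pattern updates exists with $q<1$ and $u+q<\nu$. Let its preprocessing time be $O(m^e)$, where $e\ge\nu$. Choose $\gamma>0$ such that $q+\gamma<1$ and $u+q+2\gamma<\nu$. Given an instance of \OMv of size $r$, set
\[
m=\lceil r^{1/(2e)}\rceil,\qquad H=\lceil m^{u+\gamma}\rceil,\qquad W=\lceil m^{q+\gamma}\rceil .
\]
For large $r$ we have $W\le m$ and $HW\le m^\nu\le n-m$, and also $H,W\le r$. Pad the matrix with zeros and cut it into $O(r^2/(HW))$ tiles with $H$ rows and $W$ columns.

For each tile $G$, build a binary text with $T[xW+y]=G[x,y]$ for $0\le x<H$ and $0\le y<W$, and zeros elsewhere. The pattern is initially all zeros. Build $O(\log r)$ independent copies of the structure of Lemma~\ref{lem:test} on these strings, and answer each test by majority. The total preprocessing time is $\tO(r^2m^e)=\tO(r^{5/2})$.

When a vector arrives, we treat each tile as follows. Let $v\in\{0,1\}^W$ be the part of the vector that meets the tile. Form $w$ by keeping each one of $v$ independently with probability $1/2$. Write $w$ into the first $W$ positions of the pattern, and make a test at $i=xW$ for every $0\le x<H$. These positions are valid, and
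\[
\mathrm{ip}(xW)=\sum_yG[x,y]\,w_y .
\]
If row $x$ of $G$ and $v$ have no common one, the test is negative. If they have a common one at $y$, then fix the other coordinates of $w$. The two choices for $w_y$ give values of $\Delta\cdot\mathrm{ip}(xW)$ that differ by $\Delta$, which is non-zero in the relevant sense. So the test is positive with probability at least $1/2$. After $O(\log r)$ repetitions with fresh $w$, we know the Boolean product $Gv$ with high probability. Taking the disjunction over the tiles in each row gives the required product.

As long as no error has occurred, the outputs are the true products, so the operations do not depend on the coins of the data structures. Each structure receives $m^{O(1)}$ operations. A union bound thus keeps the total error probability below $1/3$. The time per tile and vector is $\tO(Wm^u+Hm^q)=\tO(HW/m^\gamma)$. The whole instance is solved in time $\tO(r^{5/2}+r^{3-\gamma/(2e)})$, which contradicts the conjecture.

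Now suppose that only the text is updated and $u+q<1$. Choose $\gamma$ with $u+q+2\gamma<1$, so that $HW\le m$. Store the tile in the pattern by setting $P[xW+y]=G[x,y]$. Write $w$ into $T[m,m+W)$, and keep all other positions of both strings zero. The position $i=m-xW$ is valid because $n\ge2m$, and $\mathrm{ip}(i)=\sum_yG[x,y]\,w_y$. The rest of the argument is unchanged.

In the approximate mode Lemma~\ref{lem:test} used only whether the answer is zero. Finally, (b) excludes $u=q<\min(1,\nu/2)$, and (c) attains $u=q=\min(1,\nu/2)$.
\end{proof}

The same reduction shows that Theorem~\ref{thm:approx} must depend polynomially on $1/\eps$.

\begin{corollary}\label{cor:eps}
Fix $0<\kappa\le1$, and let $\eps=m^{-\kappa}$ and $n=2m$. Under the \OMv conjecture, $(1\pm\eps)$-approximate Hamming distance over the binary alphabet cannot be maintained with update time $O(m^u)$ and query time $O(m^q)$ for any constants $u,q\ge0$ with $u+q<\kappa$.
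\end{corollary}
\begin{proof}
Binary Hamming distance has the witness $a_x=x$, $b_y=y$ for the exact mode, with $\Delta=-2$. Run the first reduction in the proof of Theorem~\ref{thm:main} with $\nu=1$ and $u+q+2\gamma<\kappa$. Each string then contains at most $HW$ ones, so every queried distance is at most $2HW=o(1/\eps)$. For large $m$ the additive error is below $1/2$, and rounding recovers the exact distance.
\end{proof}

Together, Theorem~\ref{thm:approx} and Corollary~\ref{cor:eps} locate the boundary asked about in~\cite{CGLS}. Approximate Hamming distance takes $m^{o(1)}$ time per operation whenever $\eps=m^{-o(1)}$, and under the \OMv conjecture it takes polynomial time whenever $\eps$ is polynomially small.

\end{document}
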